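\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}
\title{Certifying anyonic fractional statistics with an untrusted quantum information processor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum simulators read the statistical phase of anyons from an interference signal whose meaning depends on trusting the gates. We show theoretically that the phase can be certified from Bell correlations, without knowing the measurements or the topological phase that was prepared. We assume that the measurements act in prescribed regions and that the state arises by short-range operations from some anyon model with commuting local constraints. If $2\theta$ is the braiding phase closest to $\pi$ in an Abelian model, the largest attainable CHSH value is exactly $2\sqrt{1+\sin\theta}$. For non-Abelian models we derive upper and lower bounds from the standard anyon rules. A second test certifies any prescribed braiding phase $2\pi/N$. In the Kitaev model, below a constant rate of Pauli errors, the interval certified for the phase $\frac{\pi}{2}\times2$ shrinks exponentially with the size of the regions.
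\end{abstract}
\maketitle

\section{INTRODUCTION}

Carrying a boson or a fermion once around another leaves their state unchanged. For anyons in two dimensions the same motion gives a phase factor, or a matrix if the anyons are non-Abelian \cite{Wilczek,Kitaev06}. This response distinguishes topological phases and underlies topological quantum computation \cite{Kitaev03}.

Han, Raussendorf and Duan proposed to observe it in a six-qubit Kitaev model \cite{Han}. After experiments with photons \cite{Lu,Pachos}, Feng, Long and Laflamme carried out the scheme with nuclear spins and reported the phase $(0.52\pm0.01)\pi\times2$ \cite{Feng}. Later processors have reached larger lattices \cite{Satzinger} and non-Abelian anyons \cite{Iqbal,Lo}. In these experiments the gates are trusted to move anyons as intended.

Two lines of work give firmer evidence. The first extracts invariants from a known state \cite{Haah,Kawagoe}, or uses known string operators to exclude short-range entanglement \cite{Cong,Li}. The second uses Bell tests. Anyons outperform classical strategies in several such tests \cite{Brennen,Bulchandani,Hart}, but beating a classical bound does not determine a braiding phase. The code spaces of the $\mathbb Z_2$ and $\mathbb Z_3$ toric codes can also be self-tested \cite{Baccari,Vallee,Froes}. These self-tests assume nothing about the state, but each concerns one microscopic model and needs nearly perfect data. For example, Ref.~\cite{Froes} certifies a distance $O(L^2\sqrt\epsilon)$ from the code space when the statistics on a lattice of side $L$ have error $\epsilon$.

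In this work we bound what \emph{each topological phase} can score in a Bell test, so that the score measures the statistics. For the Clauser--Horne--Shimony--Holt (CHSH) value $S$ \cite{CHSH} we obtain
\begin{equation}
S\le 2\sqrt{1+\sin\theta},\label{main}
\end{equation}
where $\theta$ is the statistical angle defined in Eq.~(\ref{theta}). Every Abelian model attains its bound. We also give a test for each phase $2\pi/N$, and show that the certificate for the Kitaev model becomes exact on large lattices at a fixed noise rate. No experiment or simulation is reported.

\section{The Kitaev model, its generalizations and the braiding rule}

Consider spins on a finite two-dimensional lattice, commuting local unitaries $g_j$ called constraints, and a ground state with $g_j\Psi=\Psi$. In the Kitaev model (the toric code) the constraints are the vertex operators $A_v=\prod X$ and the face operators $B_f=\prod Z$. Commuting projectors $h_j$ are included through $g_j=2h_j-1$. We work in a planar patch, and ``far'' means far compared with the size of a constraint.

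A \emph{strip} is a thickened open arc with a disk at each end. A \emph{string operator} is any operator on a strip that commutes with all constraints not contained in the end disks. These operators form an algebra closed under adjoints. They can create superpositions of the finitely many anyon types. Let $Q_a$ project onto type $a$ at the first end.

Let strips 0 and 1 cross once, with each end far from the other ends and from the other strip. For string operators $u,u'$ on strip 0 and $v,v'$ on strip 1, the braiding rule is
\begin{equation}
\langle v'u'\Psi|uv\Psi\rangle=\sum_{a,b}M_{ab}\langle u'\Psi|Q_a u\Psi\rangle\langle v'\Psi|Q_b v\Psi\rangle,\label{rule}
\end{equation}
where $M_{ab}$ is the amplitude for a full braid of $a$ around $b$. This is an open-string form of Haah's twist pairing \cite{Haah}. We derive it in two settings.

\emph{Stabilizer models.} Here the $g_j$ are qudit Pauli operators. A Pauli operator on a strip that commutes with all of them is, up to a phase, a product of constraints near the strip. Examples are the $\mathbb Z_N$ toric codes and the Abelian twisted quantum doubles \cite{Ellison}.

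Every Pauli component of a string operator is a string operator, so it suffices to check Eq.~(\ref{rule}) for Pauli strings. These have definite types, and $uv=M_{ab}vu$ by the definition of mutual statistics. The operators $u'^\dagger u$ and $v'^\dagger v$ violate disjoint sets of constraints. Both sides of Eq.~(\ref{rule}) therefore vanish unless neither violates any. In that case each is proportional to a product of constraints near its own strip, and both sides equal $M_{ab}\langle u'^\dagger u\rangle\langle v'^\dagger v\rangle$.

\emph{General models.} We take the following properties as the definition of a model with anyons. They are the usual description of quantum double and string-net models \cite{Kitaev03,Kitaev06,LevinWen,Bols}, and we do not rederive them from those Hamiltonians.

(P1) An operator on a strip that annihilates $\Psi$ annihilates every state satisfying the constraints near that strip. This is local topological order \cite{BHM}.

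(P2) The space of vectors $u\Psi$ is a direct sum of inequivalent irreducible representations, one for each type $a$, of the algebra of string operators supported near the two ends.

(P3) Pairs are created by local unitaries, moved by unitaries along their paths, and obey the fusion and braiding rules of Appendix E of Ref.~\cite{Kitaev06}. In particular, let $a$ and $b$ come from separate vacuum pairs. They are in fusion channel $c$ with probability $\nu_c=N_{ab}^cd_c/(d_ad_b)$, where $N_{ab}^c$ are the fusion multiplicities and $d_a$ the quantum dimensions. A full braid multiplies that channel by a phase $e^{i\phi_c}$.

If $u\Psi=0$, then (P1) gives $uv\Psi=0$, because $v\Psi$ has no excitation near strip 0. Likewise $v'\Psi=0$ gives $v'u'\Psi=0$. The left side of Eq.~(\ref{rule}) is therefore the matrix element of an operator between $u'\Psi\otimes v'\Psi$ and $u\Psi\otimes v\Psi$.

Operators at the ends of one strip commute with everything on the other, so this operator commutes with both end algebras. By (P2) and Schur's lemma it has the form $\sum M_{ab}Q_a\otimes Q_b$. The coefficient is the amplitude of two linked world lines, so (P3) gives $M_{ab}=\sum_c\nu_ce^{i\phi_c}$.

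In either setting, Eq.~(\ref{rule}) extends by linearity to operators that also act on ancillas, initially in $|0\rangle$, at the ends of their own strip. For unitary $u$ it gives
\begin{equation}
\langle vu\Psi|uv\Psi\rangle=\sum_{a,b}r_{ab}M_{ab},\quad \sum_{a,b}r_{ab}=\|v\Psi\|^2,\label{convex}
\end{equation}
with all $r_{ab}\ge0$. We define the statistical angle $\theta\in[0,\pi/2]$ of the model by
\begin{equation}
\cos2\theta=\min_{a,b}\mathrm{Re}\,M_{ab}.\label{theta}
\end{equation}
For Abelian anyons, $2\theta$ is the braiding phase closest to $\pi$. Trivial braiding gives $\theta=0$, and the Kitaev model has $\theta=\pi/2$.

\section{The six-qubit experiment and the certification scheme}

In Ref.~\cite{Feng} the creation step is $X_4\sqrt{Z_3}$, the braid is $X_3X_4X_5X_6$, and the fusion step undoes the creation. The product of the three steps is
\begin{equation}
iZ_3\,X_3X_4X_5X_6 .
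\end{equation}
It maps the ground state to the orthogonal state $iZ_3\Psi$, and this change is the signal. It does the same to the product state $|+\rangle^{\otimes6}$. The signal alone thus cannot distinguish a state with anyons from one without.

Our scheme uses two loops $\gamma_0,\gamma_1$ that cross at two distant points, as in Refs.~\cite{Haah,Hart}. Bob's region $\mathcal B$ is a disk around one crossing, containing one arc of each loop. Alice has two regions. Region $\mathcal A_x$ is a thickening of the arc of $\gamma_x$ outside the disk, so $\mathcal A_0$ and $\mathcal A_1$ cross once.

Each $\mathcal A_x$ overlaps $\mathcal B$ in two \emph{junctions}. Every junction is far from the other junctions and from Alice's other region. Strip $x$ is $\mathcal A_x$ enlarged by the size of a constraint. Its end disks contain the junctions and all constraints that meet both $\mathcal A_x$ and $\mathcal B$.

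Each of Alice's settings is assigned in advance to one of her regions. A \emph{strategy} may use $\Psi$, shared randomness, and any number of ancillas in $|0\rangle$ at any sites. Its measurements are arbitrary POVMs subject to two conditions:

(i) Alice's effects are supported in the assigned $\mathcal A_x$, and Bob's in $\mathcal B$.

(ii) Alice's effects commute with Bob's.

This covers the following laboratory situation. An unknown, possibly random circuit of local channels with range $\ell$ acts on the ground state of an unknown model. Alice and Bob then make unknown measurements on disjoint sets of spins, whose $\ell$-neighborhoods lie in their regions. Dilating the channels and passing to the Heisenberg picture gives a strategy. The range $\ell$ can be a fixed fraction of the loop size.

A setting-independent unitary on the two junctions of one strip is also allowed, since conjugation by it preserves (i) and (ii).

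The untrusted measurements need not resemble anyon operations. The next statement lets us apply the braiding rule to them anyway.

\emph{Reduction. Every strategy has the same statistics as one in which all measurements are projective and Alice's projectors are string operators on the assigned strips.}

Fix the shared random variable, and let $F_1,\dots,F_d$ be a measurement in $\mathcal A_x$. First take its expectation value over the ancillas outside $\mathcal B$, on which Bob does not act. Its remaining ancillas lie in the junctions.

Let $\Pi$ project onto the joint $+1$ eigenspace of the constraints that meet $\mathcal A_x$ but not $\mathcal B$, and replace
\begin{equation}
F_k\ \longrightarrow\ \Pi F_k\Pi+\delta_{k1}(1-\Pi).
\end{equation}
Since $\Pi$ fixes $\Psi$ and commutes with Bob's effects, this preserves the statistics and condition (ii). The new effects commute with the constraints in $\Pi$ and with those that miss $\mathcal A_x$. They are therefore string operators.

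To make them projective, add an ancilla with levels $0,\dots,d$ in a junction and put
\begin{align}
J&=\textstyle\sum_{k=1}^d\sqrt{F_k}\otimes|k\rangle\langle0|,\nonumber\\
U&=J+J^\dagger+1-JJ^\dagger-J^\dagger J .
\end{align}
Here $J$ is a partial isometry with $J^2=0$, so $U$ is a Hermitian unitary. The projectors $U|k\rangle\langle k|U$, with $k=0$ merged into $k=1$, reproduce the statistics. They are string operators and commute with Bob's effects. Do this for each setting with a fresh ancilla, and dilate Bob's measurements in the same way. This proves the reduction.

\section{Implementation of the tests}

\subsection{The CHSH test}

Alice measures a $\pm1$ observable $A_x$ in $\mathcal A_x$, and Bob measures $B_y$, with $x,y\in\{0,1\}$. The score is $S=\sum_{x,y}(-1)^{xy}\langle A_xB_y\rangle$. We show that any pair of types $a,b$ achieves
\begin{equation}
S_{ab}=\sum_c\nu_c\,2\sqrt{1+|\sin(\phi_c/2)|}.\label{lower}
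\end{equation}
For Abelian anyons the sum has one term, with $e^{i\phi}=M_{ab}$.

In a stabilizer model, let $W=W_AW_B$ be the closed $a$ string on $\gamma_0$, split between the parties. Let $V=V_AV_B$ be the closed $b$ string on $\gamma_1$. Choose their phases so that both fix $\Psi$. In one junction of each strip prepare an ancilla pair $(|00\rangle+|11\rangle)/\sqrt2$, with one qubit for each party. Call the total state $\Phi$. Define
\begin{align}
h(U)&=U\otimes|1\rangle\langle0|+U^\dagger\otimes|0\rangle\langle1|,\nonumber\\
A_0&=h(W_A),\qquad A_1=h(V_A),\nonumber\\
C_0&=h(W_B),\qquad C_1=h(V_B),
\end{align}
where each operator uses its owner's ancilla for that strip. All four square to one, and $A_x\Phi=C_x\Phi$. Bob measures $B_y=\mathrm{sgn}[C_0+(-1)^yC_1]$, with $\mathrm{sgn}\,0=1$. Then
\begin{equation}
S=\big\langle|C_0+C_1|+|C_0-C_1|\big\rangle .
\end{equation}
On the eigenspace $C_0C_1=e^{i\chi}$, the operator in brackets equals
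\begin{equation}
\sqrt{2+2\cos\chi}+\sqrt{2-2\cos\chi}=2\sqrt{1+|\sin\chi|}.
\end{equation}
The operator $(C_0C_1)^2$ preserves the ancilla bits and acts on the lattice as a commutator such as $W_B^\dagger V_B^\dagger W_BV_B$. Hence $e^{2i\chi}=M_{ab}^{\pm1}$, which gives Eq.~(\ref{lower}).

For general anyons, use the ancilla pair of strip 0 to control a creation step before the settings are chosen. It creates a pair $a,\bar a$ in the first junction for $|00\rangle$ and in the second for $|11\rangle$, with $a$ on Bob's side. Let $W_B$ move $a$ from the first junction to the second through $\mathcal B$. Let $W_A$, with disjoint support, move $\bar a$ through $\mathcal A_0$.

The pair stays in the vacuum channel. With a suitable phase, $W_AW_B$ therefore maps the first configuration to the second. Doing the same with $b$ on strip 1 again gives $A_x\Phi=C_x\Phi$.

Now $(C_0C_1)^2$ moves $b$ across the disk, moves $a$ across, returns $b$, and returns $a$. This is one full braid, and the phases of individual moves cancel against those of their inverses \cite{Kawagoe}. By (P3), $e^{2i\chi}=e^{\pm i\phi_c}$ with probability $\nu_c$, and Eq.~(\ref{lower}) follows.

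\subsection{The test for a phase $2\pi/N$}

Fix $N\ge2$ and $\omega=e^{2\pi i/N}$. On $\mathbb C^N\otimes\mathbb C^2$, with indices modulo $N$, define
\begin{align}
P_k&=|k\rangle\langle k|\otimes1,\qquad Z=1\otimes\sigma_z,\nonumber\\
T&=h\big(\textstyle\sum_k|k+1\rangle\langle k|\big).
\end{align}
Write $Z_\pm=(1\pm Z)/2$. Alice has three settings: $\{P_k\}$, assigned to $\mathcal A_0$, and $Z$ and $T$, assigned to $\mathcal A_1$. Bob measures either $\{P_k\}$ and $Z$ jointly, or one of the observables
\begin{equation}
K=\alpha P_m+\beta P_{m+1}+zZ+tT,\label{K}
\end{equation}
with $m\in\mathbb Z_N$ and $\alpha,\beta,z,t\in\{0,\dots,6\}$. The \emph{reference statistics} are those obtained when both parties measure these real matrices on the standard maximally entangled state.

A stabilizer model with some $M_{ab}=\omega$ reproduces them. Take $W_AV_A=\omega V_AW_A$. Let $P_k$ be the spectral projector of $W_A$ for phases in $[2\pi k/N,2\pi(k+1)/N)$, so that $V_AP_k=P_{k+1}V_A$. Let $T=h(V_A)$, and let $Z$ act on its ancilla.

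As in the reference, these operators generate $N$ copies of the $2\times2$ matrices. The matrix units are $P_mZ_+$, $P_{m+1}Z_-$, $TZ_+P_m$ and its adjoint. The diagonal units have expectation $1/(2N)$, because $V$ fixes $\Psi$ and shifts $m$. The others have expectation zero, because they flip only one qubit of the ancilla pair. The state on this algebra is thus the normalized trace.

Bob builds his operators in the same way from $W_B^\dagger$, $h(V_B)$ and his ancilla. Each acts on $\Phi$ as Alice's counterpart does. The same then holds for the combinations (\ref{K}) and their spectral projectors, so all probabilities agree with the reference.

\subsection{The Kitaev model with noise}

Let a random Pauli error act on the toric code. Assume that its support contains any given $s$ qubits with probability at most $p^s$. Take $W$ to be an $X$ loop and $V$ a $Z$ loop, each with at most $L$ edges. Their pieces square to one, so no ancillas are needed.

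Let $\mathcal F_A$ be the set of faces within $w$ dual steps of an edge of $V_A$. Among the edge sets having the observed syndrome on $\mathcal F_A$, Alice chooses the set $e_A$ of least weight. Edge number $j=1,2,\dots$ has weight $1+2^{-j}$, so this set is unique and has the fewest edges. Her decoded string is $\bar V_A=(-1)^{|e_A\cap V_A|}V_A$.

Bob defines $\mathcal F_B$, $e_B$ and $\bar V_B$ with the same weights. Vertex syndromes define $\bar W_A$ and $\bar W_B$ in the same way. The regions are taken wide enough to contain these constraints, and syndromes in the junctions are reported to both parties before the settings are chosen.

The sign factors commute with all four bare strings, because the ends of each string are far from the other loop. Decoding therefore preserves the commutation relations. The choice $A_0=\bar W_A$, $A_1=\bar V_A$, $B_y=[\bar W_B+(-1)^y\bar V_B]/\sqrt2$ is thus a strategy, with
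\begin{equation}
S=\sqrt2\,\big(\langle\bar W_A\bar W_B\rangle+\langle\bar V_A\bar V_B\rangle\big).
\end{equation}

The parties decode separately, so we must show that their corrections fit together. We adapt the counting method of Refs.~\cite{Dennis,Kovalev}. Let $e$ be the set of bit flips. Split $e\cup e_A\cup e_B$ into connected components, two edges being adjacent if they share a face.

In a component $\Gamma$, the sets $e\cap\Gamma$ and $e_A\cap\Gamma$ have the same syndrome on $\mathcal F_A$. Minimality gives $|e_A\cap\Gamma|\le|e\cap\Gamma|$, and likewise for $e_B$. At least a third of the edges of $\Gamma$ are therefore errors.

Suppose that every component meeting $V$ has at most $w$ edges. If $\Gamma$ meets $V_A$, all its faces lie in $\mathcal F_A$. Then $(e\oplus e_A)\cap\Gamma$ has no syndrome anywhere, so it meets $V$ an even number of times. The same holds with $B$ in place of $A$.

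If $\Gamma$ meets both $V_A$ and $V_B$, then $e_A\cap\Gamma$ and $e_B\cap\Gamma$ have the same syndrome everywhere. Either can replace the other, so their weights are equal and they coincide. In every case $\Gamma$ contributes an even number to
\begin{equation}
|(e\oplus e_A)\cap V_A|+|(e\oplus e_B)\cap V_B|,
\end{equation}
and hence $\bar V_A\bar V_B=1$.

A connected set of $s$ edges touches at most $s+1$ faces, which together have at most $3s+4$ edges. It can be explored from a given edge with at most $3s+3$ binary decisions. At most $8^{s+1}$ such sets therefore contain that edge.

With $k=\lceil s/3\rceil$ and $p\le1/2$, each set contains $k$ or more errors with probability at most $\binom skp^k\le(3/2)^s(2p)^{s/3}$. Put $\kappa=12(2p)^{1/3}$, which is below one for $p<1/3456$. Summing over $s>w$ and over the edges of $V$, and treating $W$ alike, gives
\begin{equation}
S\ge2\sqrt2\,(1-2\varepsilon),\qquad \varepsilon=\frac{8L\kappa^{w+1}}{1-\kappa}.\label{noise}
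\end{equation}

\section{Certification results}

\subsection{The statistical angle}

\emph{Result 1. Every strategy in a model with statistical angle $\theta$ obeys Eq.~(\ref{main}). If the model is Abelian, some strategy attains equality.}

By linearity we may fix the shared randomness. By the reduction we may take all four observables to square to one, with $A_0$ and $A_1$ string operators on strips 0 and 1. Equation (\ref{convex}) then gives
\begin{align}
\|[A_0,A_1]\Psi\|^2&=2-2\,\mathrm{Re}\langle A_1A_0\Psi|A_0A_1\Psi\rangle\nonumber\\
&\le2-2\cos2\theta=4\sin^2\theta .
\end{align}
The square of the CHSH operator is $4-[A_0,A_1][B_0,B_1]$ \cite{Landau}, and $\|[B_0,B_1]\|\le2$. Therefore
\begin{equation}
S^2\le4+2\|[A_0,A_1]\Psi\|\le4+4\sin\theta .
\end{equation}
In an Abelian model, a pair attaining the minimum in Eq.~(\ref{theta}) gives equality by Eq.~(\ref{lower}). This proves Result 1.

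Equations (\ref{main}) and (\ref{lower}) also settle both extremes for non-Abelian models. The maximum of $S$ exceeds 2 if and only if some $M_{ab}\ne1$. It equals $2\sqrt2$ if and only if some $M_{ab}=-1$.

Table \ref{values} lists examples. For two Fibonacci anyons, with $g$ the golden ratio, the channels have $\nu_c=g^{-2},g^{-1}$ and $\phi_c=-8\pi/5,-4\pi/5$. This gives $M_{ab}=-g^{-2}$, the smallest value in the doubled model. Braiding amplitudes multiply under stacking, so each row holds for any number of copies of the model.

\begin{table}[h]
\caption{Largest CHSH value in several topological phases.}\label{values}
\begin{tabular}{lcc}
\hline\hline
Model & $\cos2\theta$ & Largest $S$\\
\hline
Trivial braiding & $1$ & $2$\\
Doubled Fibonacci & $-g^{-2}$ & $2.689$ to $2.707$\\
$\mathbb Z_3$ toric code & $-1/2$ & $1+\sqrt3\approx2.732$\\
$\mathbb Z_N$, $N$ odd & $-\cos\frac\pi N$ & $2\sqrt{1+\cos\frac{\pi}{2N}}$\\
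$\mathbb Z_N$, $N$ even & $-1$ & $2\sqrt2\approx2.828$\\
\hline\hline
\end{tabular}
\end{table}

Read in reverse, Result 1 says that a score $S>2$ certifies
\begin{equation}
0\le\frac\pi2-\theta\le\arccos\Big(\frac{S^2}{4}-1\Big).\label{cert}
\end{equation}
For the noisy Kitaev model with $\varepsilon\le1/8$, Eq.~(\ref{noise}) gives $S^2/4-1\ge1-8\varepsilon$. Its score therefore certifies
\begin{equation}
\Big|\theta-\frac\pi2\Big|\le2\arcsin(2\sqrt\varepsilon)\le2\pi\sqrt\varepsilon .
\end{equation}
With $w$ proportional to $L$, this interval around the phase $\frac\pi2\times2$ shrinks exponentially in $L$ at any fixed $p<1/3456$.

\subsection{A prescribed braiding phase}

The CHSH score bounds only the distance of the braiding phase from $\pi$. The second test identifies other phases.

\emph{Result 2. Suppose that a strategy reproduces every reference probability of the test for $2\pi/N$ to within $\delta$. Then its model has anyons $a,b$ with}
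\begin{equation}
\mathrm{Re}\,(\omega^{-1}M_{ab})\ge1-c_N\delta^{1/4},\label{phase}
\end{equation}
\emph{where $c_N$ depends only on $N$.}

Apply the reduction, and treat shared randomness as a direct sum, which preserves Eq.~(\ref{convex}). From here on $P_k$, $Z$ and $T$ denote Alice's untrusted operators, and $K$ is their combination (\ref{K}).

Let $\tilde P_k$ and $\tilde Z$ come from Bob's joint setting. Let $\tilde K$ be his observable for a setting (\ref{K}), with the reference eigenvalues as outcomes. One of these observables is $\tilde T$. We write $\approx$ for equality up to $O(\delta^{1/4})$, in norm for vectors, with constants depending only on $N$.

\emph{Step 1: mirror relations.} This step is standard in self-testing \cite{Supic}. For $O=P_k,Z,T$, the quantity $\|(O-\tilde O)\Psi\|^2$ is a combination of observed probabilities that vanishes in the reference. Thus $\|(O-\tilde O)\Psi\|=O(\sqrt\delta)$.

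For a product $D$ of boundedly many of Alice's operators, it follows that
\begin{equation}
\langle DO\rangle\approx\langle D\tilde O\rangle=\langle\tilde OD\rangle\approx\langle OD\rangle .
\end{equation}
Expectations are thus approximately cyclic. Moreover, a relation $R\Psi\approx0$ among Alice's operators implies $DRD'\Psi\approx0$, since $D'$ can be moved to Bob's side. Such relations can therefore be used inside products. Because $\tilde P_k$ and $\tilde Z$ commute, one such relation is $[P_k,Z]\Psi\approx0$.

\emph{Step 2: moments of $K$.} Expand
\begin{equation}
\|(K-\tilde K)\Psi\|^2=\langle K^2\rangle-2\langle K\tilde K\rangle+\langle\tilde K^2\rangle .
\end{equation}
The last two terms are observed. So is the first, up to $O(\sqrt\delta)$, after each $\langle OO'\rangle$ is replaced by $\langle O\tilde O'\rangle$. The sum vanishes in the reference, so $K\Psi\approx\tilde K\Psi$. As $K$ and $\tilde K$ commute, $K^n\Psi\approx\tilde K^n\Psi$ for $n\le6$.

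For $K=Z+T$ we have $\tilde K^2=2$, which gives $(ZT+TZ)\Psi\approx0$. Next, $\langle K^6\rangle$ is a polynomial of degree six in $\alpha,\beta,z,t$. It approximates its reference value on the grid $\{0,\dots,6\}^4$. By interpolation, each of its coefficients approximates the reference coefficient.

\emph{Step 3: transition weights.} Put $\sigma=TZ_+$ and
\begin{equation}
q_{jk}=\|P_k\sigma P_j\Psi\|^2\approx\langle P_jZ_+TP_kZ_-T\rangle .
\end{equation}
Write $K=H+tT$ with $H=\sum_j\lambda_jP_j+zZ$, where $\lambda_m=\alpha$, $\lambda_{m+1}=\beta$, and the other $\lambda_j$ vanish. By cyclicity and the two relations found above, the coefficient of $t^2$ in $\langle K^6\rangle$ is approximately
\begin{align}
&3\sum_{n=0}^4\langle H^nTH^{4-n}T\rangle\nonumber\\
&\qquad\approx6\sum_{j,k}q_{jk}\sum_{n=0}^4(\lambda_j+z)^n(\lambda_k-z)^{4-n}.
\end{align}
Here the coefficient of $\alpha^3\beta$ is $6(q_{m,m+1}+q_{m+1,m})$, and that of $z\alpha^2\beta$ is $6(q_{m,m+1}-q_{m+1,m})$. The same calculation is exact in the reference, so $q_{m,m+1}$ approximates its reference value $1/(2N)$.

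The $q_{jk}$ are nonnegative, and $\sum_{j,k}q_{jk}\approx\langle Z_+\rangle\approx1/2$. All the other $q_{jk}$ are therefore approximately zero.

\emph{Step 4: the braiding rule.} The operator $u=\sum_k\omega^kP_k$ is a unitary string operator on strip 0, and $\sigma$ is a string operator on strip 1. By Step 3,
\begin{equation}
\langle\sigma u\Psi|u\sigma\Psi\rangle\approx\sum_{j,k}\omega^{k-j}q_{jk}\approx\frac\omega2 .
\end{equation}
Also $\|\sigma\Psi\|^2=\langle Z_+\rangle\approx1/2$. By Eq.~(\ref{convex}), a convex combination of the $M_{ab}$ lies within $O(\delta^{1/4})$ of $\omega$. Multiplying by $\omega^{-1}$ and taking real parts proves Eq.~(\ref{phase}).

Since $|M_{ab}|\le1$, exact statistics force some $M_{ab}=\omega$. A stabilizer model can thus pass the test exactly if and only if it has the braiding phase $2\pi/N$. Its braiding factors are roots of unity, and fusing copies of $a$ turns any primitive $N$th root into $\omega$. The family of tests therefore determines its whole set of braiding phases. For example, no number of $\mathbb Z_2$ toric codes can approach the statistics for $N=3$ or $N=4$.

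\section{Discussion}

In Ref.~\cite{Feng}, the deviation of the measured phase from $\frac\pi2\times2$ was attributed mainly to imperfect pulses. Here any imperfection consistent with conditions (i) and (ii) is part of the strategy. It can widen the interval (\ref{cert}), but it cannot invalidate it. Finite sampling adds the usual error. For $n$ independent rounds with uniform settings, Hoeffding's inequality bounds the probability of overestimating $S$ by $\Delta$ by $e^{-n\Delta^2/32}$.

Some assumption on the preparation is necessary for these tests. A single Bell pair shared between the two crossings would give $S=2\sqrt2$ with no anyons at all. The certificate excludes states within circuit range $\ell$ of a model with different statistics. It needs separated regions, which six qubits do not provide.

The tests certify mutual statistics. They do not determine the phase of a single exchange, and chiral quantum Hall states lie outside the class of models considered. The non-Abelian statements rest on (P1)--(P3), and the two bounds need not meet there. Equation (\ref{noise}) assumes ideal measurements on a noisy state, although Results 1 and 2 do not. Neither the threshold $1/3456$ nor the number of Bob's settings has been optimized.

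\section{Conclusion}

We have shown that anyonic statistics limits the Bell correlations available on two crossing strips, and found the exact CHSH limit for Abelian models. This turns the phase $\frac\pi2\times2$ of the Kitaev model into a quantity that untrusted devices can certify, with exponential accuracy at constant noise. Every phase $2\pi/N$ has a test of its own. The exact limit for non-Abelian anyons, and a corresponding test of the exchange phase, remain open.

\end{document}
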